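# Online Throughput Maximization with Equal-Length Jobs: Beat BestFit by Dynamic Locking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jobs of equal length arrive over time, each with a deadline, and as many as possible must be completed on $m$ identical machines without preemption. The optimal deterministic competitive ratio is $2$ for $m=1$ and $3/2$ for $m=2$. For $m\ge3$, the best known algorithm has been BestFit (2007), whose ratio is $1.730$ for $m=3$ and decreases to $e/(e-1)\approx1.5820$. The known lower bounds tend to $6/5$.

We use a form of dynamic locking, similar in spirit to a technique from online makespan minimization. We settle the case of three machines: the optimal deterministic ratio is exactly $3/2$. We also obtain a ratio below $e/(e-1)$ for every $m\ge4$, and at most $1.5814$ for all large $m$. Finally, we prove a lower bound of $4/3$ for every $m$, even for randomized algorithms.

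**Keywords:** Online scheduling · Throughput maximization · Dynamic locking.

## 1 Introduction

Throughput maximization is a basic objective in real-time scheduling. We study its version with $m$ identical machines and jobs of a common length $p$. A job becomes known at its release time, cannot be interrupted, and counts only if it is completed by its deadline. An algorithm is $c$-competitive if the offline optimum never completes more than $c$ times as many jobs. The literature distinguishes three commitments that may be required when a job is released.

- *Immediate notification:* the algorithm says whether it will complete the job.
- *Immediate dispatch:* it also fixes the machine.
- *Immediate decision:* it also fixes the start time.

Our lower bounds assume none of them, and our algorithms satisfy at least the first.

The basic difficulty appears in a small instance. Release $m$ jobs with distant deadlines. If the algorithm starts them all, release $m$ more jobs that must start at once. The algorithm loses these, while the optimum completes all $2m$ jobs. A good algorithm must therefore leave machines idle while jobs wait, but not so often that it accumulates a backlog.

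On one machine the optimal deterministic ratio is $2$ [2, 10]. On two machines it is $3/2$, as shown by Ding and Zhang [7] and by Goldwasser and Pedigo [11]. For $m\ge3$, Ding, Ebenlendr, Sgall and Zhang [6] gave the algorithm BestFit, with ratio $1/(1-(\frac{m}{m+1})^m)$. It makes immediate decisions, and Ebenlendr and Sgall [8] proved that its limit $e/(e-1)$ is optimal under that restriction. Without the restriction, the known lower bounds tend to $6/5$ [7]; see Sgall's survey of open problems [13]. To our knowledge, two questions have remained open. What is the optimal ratio on three machines? Can $e/(e-1)$ be beaten on many machines?

We answer both with an algorithm called Locked Cascade.

**Theorem 1.** *Locked Cascade is $3/2$-competitive for $m=3$, and no deterministic algorithm has a smaller ratio.*

**Theorem 2.** *For every $m\ge4$, Locked Cascade has competitive ratio at most*
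$$\left(1-\frac{m}{m+1}\Big(\frac{3m-2}{3m+1}\Big)^{m-1}\right)^{-1}<\frac{e}{e-1}.$$

This bound tends to $e/(e-1)$. Letting several machines share a queue improves the limit as well.

**Theorem 3.** *For all sufficiently large $m$, Locked Cascade with a shared queue is $1.5814$-competitive.*

The gain in Theorem 3 is numerically small. Together with Theorem 2 and the two-machine result, it shows that one constant below $e/(e-1)$ is achievable for all $m\ge2$.

**Theorem 4.** *Let $\mu=\lfloor m/2\rfloor$. No deterministic algorithm has a competitive ratio below $\frac{4\mu+2}{3\mu+1}$. For every $m$, no randomized algorithm has a ratio below $4/3$ against an oblivious adversary.*

Our algorithm needs its lock to reach the optimal ratio.

**Theorem 5.** *Without locking, the three-machine cascade has competitive ratio at least $14/9$.*

**Table 1.** Deterministic competitive ratios. New results are in bold.

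| | $m=2$ | $m=3$ | $m=4$ | $m=5$ | $m\to\infty$ |
|---|---|---|---|---|---|
| Previous upper bound [6, 7, 11] | 1.5 | 1.730 | 1.694 | 1.672 | 1.5820 |
| Locked Cascade | – | **1.5 (optimal)** | **1.573** | **1.571** | **1.5814** |
| Lower bound (Theorem 4) | 1.5 | **1.5** | **10/7** | **10/7** | **4/3** |

### 1.1 Our Techniques

Our lock takes its name from the dynamic locking of Wang, Ying and Zhang [14], which extends the SLEEPY algorithm of Noga and Seiden [12] for makespan minimization. It keeps free machines locked for a period that depends on the current state. This controls the jobs that start just before a critical period and are still running during it. Their analysis then combines efficiency arguments with packing arguments. We share the principle of state-dependent idling, and Section 6 has a similar division of the analysis, although our locking rule is different.

We arrange the machines in tiers and give each job to the first tier that can complete it. With one machine per tier and no lock, this is essentially the FirstFit algorithm of Bunde and Goldwasser [3], which is optimal under immediate dispatch for $m=2$. Our lock forbids a tier to start non-urgent work while enough jobs are running in it and above it. Holding back such work also underlies the two-machine algorithms [7, 11] and the randomized algorithm RandLock [5].

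The lock splits the schedule into phases that share no running job. On three machines, each phase meets its target up to an error of less than one unit, and integrality removes the error. The price is that the optimum may start jobs while our machine is locked. We call these jobs *guests* and charge them to the higher jobs that caused the lock. Charging optimal jobs to the jobs running at their start times is a standard method, also used for BestFit [6].

### 1.2 Paper Organization

Section 2 presents the algorithm, and Section 3 outlines the analysis. Section 4 establishes the structure of the schedule. Section 5 proves the upper bounds in Theorems 1 and 2, and Section 6 proves Theorem 3. Section 7 proves Theorems 4 and 5.

### 1.3 Further Related Work

On one machine, Chrobak, Jawor, Sgall and Tichý [5] obtained ratio $5/3$ with randomization and $3/2$ with restarts. The randomized lower bound of $4/3$ for one machine is due to Goldman, Parwatikar and Suri [10]. Eberle, Megow and Schewior [9] studied commitment for preemptive jobs of arbitrary lengths. For recent offline approximation algorithms, see [1, 4].

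## 2 Preliminaries

All times and the length $p$ are integers, and intervals are sets of integers. Job $j$ has release time $r_j$, deadline $d_j$, and latest start time $x_j=d_j-p\ge r_j$. Its *window* is $W_j=[r_j,x_j]$, and it is *tight* if $r_j=x_j$. A job started at $s$ is *running* at times $s,\dots,s+p-1$. We write $\sigma$ for the algorithm's schedule and $\pi$ for any feasible schedule on $m$ machines.

### 2.1 The Locked Cascade Algorithm

The machines form tiers $1,\dots,h$ of sizes $g_1,\dots,g_h$. Each tier keeps a queue of jobs that it has admitted but not started.

Fix a tier and a time $t$. A machine whose first free time from $t$ onward is $f$ offers the *slots* $f,f+p,f+2p,\dots$. Let $\mathrm{cap}_t(D)$ be the number of the tier's slots that are at most $D$. This is the largest number of further jobs that the tier can start in $[t,D]$. Let $\mathrm{dem}(D)$ be the number of queued jobs with $x_j\le D$. The queue is *feasible from $t$* if $\mathrm{dem}(D)\le\mathrm{cap}_t(D)$ for all $D$.

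At each time $t$, the algorithm performs two steps for tiers $i=1,\dots,h$, in this order.

1. **First-Fit Strategy.** Tier 1 is offered the jobs released at $t$, and tier $i>1$ is offered the jobs just passed by tier $i-1$. The tier considers them one by one. It admits a job if its queue stays feasible from $t$, and otherwise *passes* it. Jobs passed by tier $h$ are lost.

2. **Dynamic Locking Strategy.** The free machines of tier $i$ are locked unless one of the following holds.
   - (U1) Fewer than $g_i$ jobs are running in tiers $i,\dots,h$.
   - (U2) Time $t$ lies in the window of a job that tier $i$ has passed.
   - (U3) The queue is not feasible from $t+1$.

   While a free machine is unlocked and the queue is nonempty, start a queued job with the smallest $x_j$. Re-evaluate the conditions after every start.

Theorems 1 and 2 use $m$ tiers of size one, so there the algorithm dispatches immediately. Theorem 3 uses a larger first tier. No tier looks at lower tiers, so tiers $i,\dots,h$ form a cascade of their own on the jobs offered to tier $i$.

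### 2.2 Algorithm's Efficiency

**Proposition 1.** *After step 2 at time $t$, the queue is feasible from $t+1$. Hence every admitted job is completed on time.*

*Proof.* Inductively, the queue is feasible from $t$ after step 1. Starting a job $j$ with smallest $x_j$ lowers both $\mathrm{dem}(D)$ and $\mathrm{cap}_t(D)$ by one for $D\ge x_j$, and $\mathrm{dem}(D)=0$ for $D<x_j$. So feasibility from $t$ is preserved. Step 2 ends when the queue is empty, no machine is free, or (U3) fails. In each case the queue is feasible from $t+1$. ∎

**Lemma 1.** *Each job of $\sigma$ is running at the start times of at most $m$ jobs of $\pi$.*

*Proof.* A machine of $\pi$ starts at most one job in any $p$ consecutive times. ∎

**Lemma 2.** *Suppose that $\mathrm{dem}(D)=\mathrm{cap}_t(D)$ at a moment when the tier's remaining starts are all at time $t$ or later. Then every job that it subsequently starts in $[t,D]$ has $x_j\le D$. Moreover, at no time in $[t,D]$ does step 2 end with both a free machine and an empty queue.*

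*Proof.* The $\mathrm{dem}(D)$ queued jobs all start in $[t,D]$, and no additional start fits there. This gives the first claim. If the queue were empty and a machine were free, all those jobs would have started and an additional start would fit. ∎

## 3 Overview of Our Analysis

We first show that every job passed by a tier has its window inside a *critical period*, during which that tier and the higher tiers are well loaded. The lock bounds the number of jobs that are already running when such a period begins (Lemma 4).

For tiers of size one, we add machines at the bottom one at a time. Lemma 6 gives an inequality for each phase, with an error caused by at most one job. For $m=3$, integrality removes this error. For $m\ge4$, the error is small in long phases, and we bound short phases directly.

With a first tier of $k$ machines, up to $k$ jobs cross into each critical period. An efficiency argument (Lemma 8) improves on BestFit in proportion to the length of the period. A packing argument (Lemma 10) gains an additive term of order $m$, which pays for the $k$ crossing jobs.

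## 4 Basic Discussion: Critical Periods

Fix a tier of size $g$.

**Definition 1.** A time is *covered* if at least $g$ jobs are running at that time in this tier and the higher tiers together. An interval is *closed* if all its times are covered and it contains the window of every job that the tier starts in it. A maximal closed interval is a *critical period*. A job is *loose* if the tier starts it outside all critical periods.

The union of overlapping or adjacent closed intervals is closed. Thus critical periods are disjoint and non-adjacent. By (U1), a time is covered whenever the queue is nonempty after step 2.

**Lemma 3.** *If all times in $[t,D]$ are covered and every job that the tier starts in $[t,D]$ has $x_j\le D$, then $[t,D]$ lies in a critical period.*

*Proof.* Take the smallest $a\le t$ such that $[a,D]$ has both properties. Suppose that a job $j$ started in $[a,D]$ has $r_j<a$. Then $j$ is in the queue after step 2 at time $a-1$. So $a-1$ is covered, and every job started at $a-1$ has latest start time at most $x_j\le D$. This contradicts the choice of $a$. Hence $[a,D]$ is closed. ∎

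**Lemma 4.**

*(a) If the tier passes job $j$, then all its machines are busy throughout $W_j$, and $W_j$ lies in a critical period.*

*(b) At a time outside all critical periods, at most $g$ jobs are running in this tier and the higher tiers together.*

*Proof.* (a) When $j$ is passed, $\mathrm{dem}(D)=\mathrm{cap}_{r_j}(D)$ for some $D\ge x_j$. By Lemma 2, at every time of $[r_j,D]$ either all machines of the tier are busy or its queue is nonempty. All these times are therefore covered, and Lemmas 2 and 3 place $[r_j,D]$ in a critical period. During $W_j$, condition (U2) holds, so a nonempty queue also implies that all machines are busy.

(b) Let $t$ be such a time. By (a), it lies in no window of a passed job. So (U2) fails, and the higher tiers start nothing at $t$. If the tier also starts nothing, then $t$ is not covered, since otherwise $\{t\}$ would be closed.

Otherwise, consider the tier's last start at $t$. If (U1) held for it, the claim follows. Suppose that (U1) failed, so that $t$ is covered and the start was due to (U3). Just before the start, $\mathrm{dem}(D)>\mathrm{cap}_{t+1}(D)$ for some $D$. Just after it, the queue is feasible from $t+1$. The start lowers $\mathrm{dem}(D)$ by at most one and does not raise $\mathrm{cap}_{t+1}(D)$. Hence afterwards $\mathrm{dem}(D)=\mathrm{cap}_{t+1}(D)$, and the started job has $x_j\le D$. The earlier starts at $t$ also have $x_j\le D$.

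Applying Lemma 2 from time $t+1$ and then Lemma 3 places $[t,D]$ in a critical period. This is a contradiction. ∎

In particular, every job offered to the tier is either loose or has its window in a critical period.

## 5 Further Discussion of Single-Machine Tiers

We consider cascades of at most $m$ single-machine tiers, while $\pi$ always has $m$ machines. We allow $\pi$ to contain extra jobs of length $p$.

**Definition 2.** A *guest* is a job of $\pi$ that is not part of the input and whose start time satisfies two conditions: the cascade is running some job at that time, and the time lies in no window of an input job. A cascade has *loss* $\lambda\in[0,1]$ if, for every input and every $\pi$ consisting of $O$ input jobs and $Z$ guests, the number $A$ of jobs that it completes satisfies
$$A\ge(1-\lambda)O+\lambda Z/m.$$

The empty cascade has loss $1$. A cascade with loss $\lambda<1$ is $1/(1-\lambda)$-competitive.

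### 5.1 Phases

Consider a cascade of $n+1$ machines, and apply Section 4 to its first tier. A time is now covered exactly when some job is running. Cut each maximal interval of covered times immediately before every loose start. We call the resulting intervals *phases*. A phase is *loose* if it begins with a loose start.

Every critical period lies within one phase. Assign each loose job to the phase that it begins, and every other input job to the phase containing its window. Assign each guest to the phase in which it starts.

**Lemma 5.** *Every job of $\sigma$ runs entirely within its phase. During a phase, the upper $n$ machines behave as if their whole input were the passed jobs of that phase. A loose phase has no guests.*

*Proof.* By Lemma 4(b), no other job is running when a loose job starts. So no execution crosses a phase boundary. By Lemma 4(a), no window of a passed job crosses one either. This proves the first two claims.

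Suppose that a loose phase begins at $s$ and a guest starts in it at $\tau$. Every job that the first machine starts in $[s,\tau]$ has a window that avoids $\tau$, and thus has $x_j<\tau$. By Lemma 3, $[s,\tau]$ lies in a critical period. This contradicts the looseness of the start at $s$. ∎

From now on, $A$, $O$ and $Z$ count only the jobs of one phase. Let $N\le A$ be the number of them that the first machine runs. Let $B=1$ if the phase is loose, and $B=0$ otherwise.

**Lemma 6.** *If the upper $n$ machines have loss $\lambda$, then for each phase there is an integer $H\ge0$ such that*
$$A\ge(1-\lambda)O+\lambda\Big(N+\frac Hm\Big)\qquad\text{and}\qquad mN+H\ge O+Z-B.\tag{1}$$

*Proof.* Among the $O+Z$ jobs of $\pi$ assigned to the phase, all but possibly the loose job start within the phase. By Lemma 1, at most $mN$ of them start while the first machine is busy. Let $H$ be the number of the others that start within the phase. This gives the second inequality.

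When one of these $H$ jobs starts, the first machine is free and an upper machine is busy. By Lemma 4(a), that time lies in no window of a passed job. These $H$ jobs are therefore guests for the upper cascade. Moreover, $\pi$ contains at least $O-N$ passed jobs of the phase. By Lemma 5, the loss guarantee applies to this phase alone and gives
$$A-N\ge(1-\lambda)(O-N)+\lambda H/m.$$
This is the first inequality. ∎

**Corollary 1.** *Suppose that the upper $n$ machines have loss $\lambda$, and let $\lambda(1-1/m)\le\lambda'\le\lambda$. If every loose phase satisfies $A\ge(1-\lambda')O$, then the $n+1$ machines have loss $\lambda'$.*

*Proof.* If $B=0$, then (1) gives $A\ge(1-\lambda+\lambda/m)O+\lambda Z/m\ge(1-\lambda')O+\lambda'Z/m$. If $B=1$, then $Z=0$ by Lemma 5. Sum over all phases. ∎

For $n=0$ we have $H=0$, so a loose phase has $O\le mN+1\le(m+1)A$. Thus **one machine has loss $m/(m+1)$.**

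### 5.2 Three Machines

*Proof of Theorem 1.* Let $m=3$. By (1), every loose phase satisfies
$$A\ge(1-\lambda)O+\lambda(O-1)/3.$$

One machine has loss $\lambda=3/4$. For two machines, the inequality becomes $2A-O\ge-1/2$. The left side is an integer, so $A\ge O/2$. By Corollary 1, two machines have loss $1/2$.

For three machines we use $\lambda=1/2$ and obtain $3A-2O\ge-1/2$. Integrality gives $A\ge 2O/3$. By Corollary 1, three machines have loss $1/3$, so the algorithm is $3/2$-competitive.

The matching lower bound is Theorem 4 with $\mu=1$. ∎

### 5.3 Four or More Machines

Let $m\ge4$ and $\rho=\frac{3m-2}{3m+1}$, and note that $\rho\ge1-\frac1m$. We use the standard inequalities
$$\frac1{z+1/2}<\ln\Big(1+\frac1z\Big)<\frac1{\sqrt{z(z+1)}}\qquad(z>0).\tag{2}$$

**Lemma 7.** *For $0\le n\le m-1$, a cascade of $n+1$ machines has loss $\lambda_{n+1}=\frac m{m+1}\rho^n$.*

*Proof.* The case $n=0$ was proved above. Let $n\ge1$. By induction and Corollary 1, it suffices to show $A\ge(1-\lambda_{n+1})O$ in a loose phase.

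If $N\ge3$, then $O\le mN+1+H\le(m+\frac13)(N+\frac Hm)$. Hence (1) gives
$$A\ge(1-\lambda_n)O+\frac{\lambda_nO}{m+1/3}=(1-\lambda_n\rho)O.$$

Now let $N\le2$, and assume $O>A$. Some job of the phase is lost, so by Lemma 4(a) every machine runs at least one job in the phase. By Lemmas 1 and 4(a), $\pi$ contains at most $mN$ passed jobs of the phase, so $O\le(m+1)N$. Bernoulli's inequality gives $\rho^n\ge1-n/m$, and therefore
$$1-\lambda_{n+1}\le\frac{n+1}{m+1}.\tag{3}$$
If every machine runs at least $N$ jobs, then $A\ge(n+1)N$, and (3) finishes the proof.

Otherwise $N=2$, and some number $t\ge1$ of the upper machines run exactly one job. Then $A\ge2(n+1)-t$. Consider the lowest of these $t$ machines. At least $t-1$ jobs are run above it, so it passes at least $O-A+t-1$ jobs of $\pi$. By Lemmas 1 and 4(a), this number is at most $m$. Eliminating $t$ gives
$$O\le2A+m-2n-1.$$

If $m\ge2n+1$, then $A\ge n+1$ yields $O/A\le\frac{m+1}{n+1}$, and (3) applies again.

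If $m<2n+1$, then $O\le2m+2$ yields $A/O\ge1-\frac{3m+1-2n}{4(m+1)}$. It remains to check that $4m\rho^n\ge3m+1-2n$. By (2) with $z=m-\frac23$, we have $\ln(1/\rho)\le1/(m-\frac14)$. Put $v=n/(m-\frac14)\le1$. The tangent to $e^{-v}$ at $\ln2$ gives
$$4m\rho^n\ge4me^{-v}\ge2m(1+\ln2-v)\ge3.38m-2n-\tfrac12.$$
For $m\ge4$, this is at least $3m+1-2n$. ∎

*Proof of Theorem 2.* Lemma 7 gives the ratio $1/(1-\lambda_m)$. By (2),
$$\ln\frac1{\lambda_m}>\frac1{m+1/2}+\frac{m-1}{m-1/6}\ge1\qquad(m\ge4).$$
Thus $\lambda_m<1/e$. ∎

## 6 Further Discussion on Large $m$

Let $m\ge17$. The first tier now has $k=\lfloor m/17\rfloor$ machines, and it is followed by $m-k$ tiers of size one. Set
$$\theta=k/m,\qquad M=m+1,\qquad Q=e^{(m-k)/M}\ge2.$$

Apply Section 4 to the first tier. The algorithm completes every loose job, so it suffices to compare $\sigma$ and $\pi$ on the jobs whose windows lie in one critical period $I$. Let $A$ and $O$ be the numbers of these jobs in $\sigma$ and in $\pi$.

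Let $N_\ell$ be the number of jobs that tier $\ell$ runs at some time in $I$. Put $A'=\sum_\ell N_\ell$ and $\Lambda=O-A'$. Every job started in $I$ has its window in $I$. Every other job counted by $A'$ is running at the time just before $I$. Hence Lemma 4(b) gives
$$A'\le A+k.\tag{4}$$

If $O\le A$, there is nothing to prove. Otherwise a job with window in $I$ is lost. All $m$ machines are busy at its release, so $A\ge m-k\ge16k$. If also $\Lambda\le0$, then $O\le A+k\le\frac{17}{16}A$. We may therefore assume $\Lambda\ge1$.

Let $P_\ell$ be the number of the $O$ jobs that tier $\ell$ passes. Any job not passed by tier $\ell$ is run in $I$ by one of the tiers $1,\dots,\ell$. Therefore
$$P_\ell\ge y_\ell:=\Lambda+\sum_{i>\ell}N_i.\tag{5}$$
Lemmas 1 and 4(a) also give
$$kP_1\le mN_1,\qquad P_\ell\le mN_\ell\quad(\ell\ge2).\tag{6}$$

### 6.1 The Efficiency Argument

**Lemma 8.** $\Lambda\le(1-\theta)\,O/Q$.

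*Proof.* Count the pairs consisting of one of the $O$ jobs and a job of $\sigma$ that is running at its start time in $\pi$. Since $I$ is covered, each of the $O$ jobs occurs in at least $k$ pairs. A job passed by tiers $1,\dots,\ell$ occurs in at least $k+\ell-1$ pairs, by Lemma 4(a). Lemma 1 thus gives
$$\theta O+\sum_{\ell\ge2}P_\ell/m\le A'=O-\Lambda.$$
By (5) and (6), $P_\ell\ge\Lambda+\sum_{i>\ell}P_i/m$. Induction from the top tier downward gives
$$\Lambda+\sum_{\ell\ge2}P_\ell/m\ge(1+1/m)^{m-k}\Lambda\ge Q\Lambda.$$
Combining the two displays proves the lemma. ∎

### 6.2 The Packing Argument

The next bound uses the fact that each $N_\ell$ is an integer. Let $\Psi(x)=\int_0^x dt/\lceil t\rceil$, where $t$ ranges over the reals.

**Lemma 9.** *If $y>0$, $Q\ge2$ and $\Psi(x)-\Psi(y)\ge\ln Q$, then $y\le x/Q-2/11$.*

*Proof.* Let $j=\lceil y\rceil$, so that $\Psi(y)=\Psi(j)-1+y/j$. Consider the function equal to $\Psi(t)$ for $t\le2j$ and to $\Psi(2j)+\ln\frac t{2j}$ for $t\ge2j$. It is concave and at least $\Psi$. Its tangent at $Qj$ gives
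$$\Psi(x)\le\Psi(2j)+\ln\frac Q2+\frac x{Qj}-1.$$
By convexity of $1/t$, we have $\Psi(2j)-\Psi(j)=\sum_{i=j+1}^{2j}\frac1i\le\ln\frac{4j+1}{2j+1}$. The hypothesis and (2) now imply
$$\frac xQ-y\ge j\ln\frac{4j+2}{4j+1}\ge\frac j{4j+3/2}\ge\frac2{11}.\qquad∎$$

**Lemma 10.** $\Lambda\le\dfrac O{(1+\theta)Q}-\dfrac{2M}{11}$.

*Proof.* For $\ell\ge2$, (5) and (6) give $N_\ell\ge1$ and $y_{\ell-1}=y_\ell+N_\ell\le MN_\ell$. Thus $\lceil t\rceil\le N_\ell$ for $t$ between $y_\ell/M$ and $y_{\ell-1}/M$. This range has length $N_\ell/M$, so
$$\Psi(y_{\ell-1}/M)-\Psi(y_\ell/M)\ge1/M.$$
Sum over the $m-k$ upper tiers and use $y_h=\Lambda$. Lemma 9 then gives $\Lambda\le y_1/Q-2M/11$. Finally, $\theta y_1\le N_1=O-y_1$ by (5) and (6), so $y_1\le O/(1+\theta)$. ∎

### 6.3 Bound on the Ratio

*Proof of Theorem 3.* Add Lemmas 8 and 10 with weights $2/3$ and $1/3$. By (4) and $k\le m/17<2M/33$,
$$O-A\le\Lambda+k\le\frac1{3Q}\Big(2(1-\theta)+\frac1{1+\theta}\Big)O.$$
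As $m\to\infty$, the coefficient of $O$ tends to
$$\frac{e^{-16/17}}3\Big(\frac{32}{17}+\frac{17}{18}\Big)=0.367642\ldots$$
For all sufficiently large $m$ it is below $0.367645$, and then $O\le1.5814\,A$. Summing over the critical periods and adding the loose jobs completes the proof. ∎

## 7 Hard Instances

### 7.1 Arbitrary Algorithms

The adversary releases tight jobs when many machines are busy and releases nothing when few are. It chooses its observation times by interval halving, so that the algorithm cannot hide jobs between them.

*Proof of Theorem 4.* Fix $q\in\{1,\dots,m\}$ and a large integer $\nu$. Let $R=(m+1)\nu$ and $p=2^R$. At time $0$, release $mq\nu$ *flexible* jobs with window $[0,(R+1)p]$.

The adversary plays $R$ rounds, starting with $L_0=0$ and $U_0=p$. In round $i$, let $c_i=(L_{i-1}+U_{i-1})/2$ and $t_i=ip+c_i$. The round has one of two types.

- *Loud:* release $m$ tight jobs at $t_i$, and set $(L_i,U_i)=(c_i,U_{i-1})$.
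- *Quiet:* release nothing, and set $(L_i,U_i)=(L_{i-1},c_i)$.

Let $b_i$ be the number of jobs that the algorithm starts strictly between $t_i-p$ and $t_i$. The adversary makes round $i$ loud if $b_i\ge q$, and quiet otherwise. It follows this rule until it has played $(m+1-q)\nu$ loud rounds or $q\nu$ quiet rounds. All remaining rounds then have the other type.

**The optimal schedule.** The times $ip+L_i$ are at least $p$ apart, and $ip+L_i=t_i$ in loud rounds. At each such time, start either the $m$ tight jobs or $m$ flexible jobs. This completes all $mR$ jobs.

**Case 1: the loud quota is reached first.** In every loud round at least $q$ machines are busy at $t_i$. The algorithm loses at least $q(m+1-q)\nu$ jobs.

**Case 2: the quiet quota is reached first.** Put $T_i=ip+U_i$. Each interval $[T_{i-1},T_i)$ has length at most $p$, so it contains at most $m$ starts. In a quiet round, $T_i=t_i$ and $T_{i-1}>t_i-p$, so the interval contains at most $b_i\le q-1$ starts. Each of $[0,T_0)$ and $[T_R,(R+1)p]$ contains at most $m$ starts. The algorithm therefore loses at least $q(m+1-q)\nu-2m$ jobs.

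Letting $\nu\to\infty$ gives the lower bound
$$\Big(1-\frac{q(m+1-q)}{m(m+1)}\Big)^{-1}.$$
For $q=\mu+1$, this equals $\frac{4\mu+2}{3\mu+1}$ for both parities of $m$.

For a randomized algorithm, use $R=2\nu$ rounds, $m\nu$ flexible jobs, and a quota of $\nu$ for each type. Replace the test $b_i\ge q$ by $\mathbb E[b_i]\ge m/2$. The resulting input does not depend on the algorithm's random outcomes. The same two cases give an expected loss of at least $m\nu/2-2m$ out of $2m\nu$ jobs. The ratio tends to at least $4/3$. ∎

### 7.2 The Cascade without Locking

*Proof of Theorem 5.* Let $m=3$ and $p=10$. Suppose that every free machine starts a queued job whenever it has one. Present the following jobs in the listed order.

| Window | Number of jobs | Cascade without locking | Start in $\pi$ |
|---|---|---|---|
| $[0,50]$ | 1 | machine 1 at 0 | 50 |
| $[1,12]$ | 2 | machine 1 at 10, machine 2 at 1 | 12 |
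| $\{2\}$ | 3 | machine 3 at 2, two lost | 2 |
| $\{18\}$ | 1 | machine 2 at 18 | 18 |
| $[20,50]$ | 1 | machine 1 at 20 | 50 |
| $[21,39]$ | 1 | machine 1 at 30 | 39 |
| $[21,32]$ | 2 | machine 2 at 28, machine 3 at 21 | 32 |
| $\{22\}$ | 2 | lost | 22 |
| $\{29\}$ | 1 | lost | 29 |

In $\pi$, two machines start jobs at $2,12,22,32,50$, and the third at $2,18,29,39$. Thus $\pi$ completes 14 jobs, while the cascade completes 9. ∎

The lock would forbid the start at time 20, because machine 2 is still running at that time.

## 8 Conclusion

Dynamic locking gives the optimal ratio $3/2$ on three machines, and it shows that $e/(e-1)$ is not the optimal ratio on many machines. We have not determined the optimal ratio for any $m\ge4$. Two questions stand out.

- Theorem 4 is tight for $m=1,2,3$. Is its value $10/7$ also tight for $m=4$ and $m=5$?
- For large $m$, the optimal ratio lies between $4/3$ and $1.5814$. Our analysis gives no credit for the jobs that cross into a critical period, which forces the first tier to be small. Can a finer account of these jobs, or a lock that depends on past losses, reach $3/2$ for all $m\ge2$?
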